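\documentclass{article}

\usepackage{amsmath,amssymb}
\usepackage{amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{defn}{Definition}
\newtheorem{rem}{Remark}
\newtheorem{exam}{Example}

\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\E{\mathbb E}
\def\P{\mathbb P}
\def\A{\mathcal A}
\def\NC{{\rm NC}}
\def\Cov{{\rm Cov}}

\title{Correlation inequalities for the left and right weak orders\\
using nilCoxeter algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $I$ be a down-set of the left weak order and $J$ a down-set of the right
weak order of a Coxeter group $W$. We prove that their length generating
functions satisfy $I(q)J(q)\le (I\cap J)(q)\,W(q)$ coefficientwise.
This carries Bj\"orner's $q$-FKG inequality for Schubert varieties from
Grassmannians to complete flag varieties of all types. It also shows that the
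Harris inequality, which fails for each weak order, holds between the two.
For Bruhat down-sets we replace $W$ by the product set $IJ^{-1}$.
We give applications to monotone subsequences of random permutations and find
the optimal concentration constant for the word metric of every finite Coxeter group.
\end{abstract}

\section{Introduction}

Let $(W,S)$ be a Coxeter system of finite rank with length function $\ell$.
For $X\subset W$ put $X(q):=\sum_{w\in X}q^{\ell(w)}$, and write $F\ll F'$
if all coefficients of the power series $F'-F$ are nonnegative.
If $W$ is the Weyl group of a complex semisimple group $G$ and $X$ is a down-set
of the Bruhat order, then $X(q)$ lists the Betti numbers of a union of
Schubert varieties in the flag variety $G/B$. This paper is about the inequality
\begin{equation}\label{main}
I(q)\,J(q)\ \ll\ (I\cap J)(q)\,W(q)
\end{equation}
for down-sets $I,J\subset W$.

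For $W=(\Z/2)^n$ and $q=1$ this is the correlation inequality of T.~E.~Harris
\cite{Ha1} and D.~J.~Kleitman \cite{Kl}, which was extended to finite
distributive lattices by C.~M.~Fortuin, P.~W.~Kasteleyn and J.~Ginibre \cite{FKG}.
A.~Bj\"orner \cite{Bj} discovered that on a distributive lattice the inequality
holds coefficient by coefficient. He deduced the analogue of \eqref{main}
for the Betti numbers of Schubert varieties in a Grassmannian.
A coefficientwise four functions theorem was then proved by D.~Christofides \cite{Ch}.

All these results need distributivity. If $W$ is not abelian, the Bruhat
order is not a lattice and the weak order is not distributive.
The symmetric group was studied by J.~R.~Johnson, I.~Leader and E.~Long \cite{JLL},
with the following outcome.

\begin{enumerate}
\item[(a)] Bruhat down-sets of $S_n$ are positively correlated, for the uniform
measure and for the Mallows measures.
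\item[(b)] Down-sets of the weak order are not. Two of them can have density $1/2$
and an intersection of arbitrarily small density.
\end{enumerate}

The proof of (a) uses a product of chains inside the Bruhat order.
Together with \cite{Bj}, such a product of chains gives \eqref{main} for Bruhat
down-sets of $S_n$, or of any group in which it exists. For finite $W$ and a fixed
$q>0$, the Bruhat case can also be derived from the criterion of \cite{Ha2} for
monotone Markov chains, but this says nothing about coefficients.

Two problems therefore remain, and we know of no earlier solution to either.
The first is whether Bj\"orner's inequality holds for the Bruhat order of every
Coxeter group, and in particular for complete flag varieties of all finite and
Kac--Moody types. The second is what survives of the Harris inequality for the weak order.

Our tool is the nilCoxeter algebra. S.~Fomin and R.~Stanley \cite{FS} showed that the
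generating function of Schubert polynomials factors in this algebra.
The generating function of double polynomials is a quotient of two such products.
This is due to S.~Fomin and A.~N.~Kirillov \cite{FK} in type $A$; for types $B,C,D$ and
its relation to localization see A.~N.~Kirillov and H.~Naruse \cite{KN}.
For an arbitrary Coxeter group one has the localized classes of B.~Kostant and S.~Kumar
\cite{KK} and M.~Dyer \cite{Dy}, which are given by the product formula of
\cite{AJS} and S.~Billey \cite{Bi}. The quotient of two such products can be expanded
in two ways. One expansion respects the left weak order, the other respects
the right weak order, and the vanishing property forces them to have the same leading terms.

In this way we solve both problems at once. We prove \eqref{main} in every Coxeter group,
whenever $I$ is a down-set of the \emph{left} weak order and $J$ is a down-set of
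the \emph{right} weak order (Theorem \ref{thm1}). Thus the Harris inequality holds
for the two-sided weak order, which lies between the orders in (a) and (b).
To our knowledge this is new even for $W=S_n$ and $q=1$.
For Bruhat down-sets we obtain a sharper inequality (Theorem \ref{thm2}).
For partial flag varieties our coefficientwise result carries an extra factor
on both sides, which we are not able to cancel (Remark \ref{rempar}).

\subsection{Organization}
Section 2 fixes the notation. Section 3 proves the facts we need about
Yang--Baxter elements, and Section 4 studies their quotient.
The two inequalities are proved in Section 5.
Section 6 states them for Schubert varieties, and Section 7 applies them to permutations.
In Section 8 we deduce that the length function is the most spread out
Lipschitz function on a finite Coxeter group.

\section{Definitions and Notations}

We refer to \cite{BB} for Coxeter groups. The set $S$ is finite, but $W$ may be
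infinite. The identity is $e$ and the Bruhat order is $\le$.
We write $w=c\cdot d$ if $w=cd$ and $\ell(w)=\ell(c)+\ell(d)$.
In that case $c$ is a \emph{prefix} and $d$ is a \emph{suffix} of $w$.

\begin{defn}
A subset of $W$ is a left down-set if it is closed under taking suffixes,
a right down-set if it is closed under taking prefixes, and a Bruhat down-set
if it is closed downwards for $\le$.

A function $f:W\to\R$ is left increasing if $f(w)\le f(sw)$ for all $w\in W$ and $s\in S$
with $sw>w$. Right increasing functions are defined in the same way with $ws$.
\end{defn}

Every Bruhat down-set is both a left and a right down-set.

\begin{defn}(NilCoxeter algebra)
For a commutative ring $A$, let $\NC(A)$ be the algebra of formal sums
$\sum_{w\in W}c_wu_w$ with $c_w\in A$, where
$$u_cu_d=\begin{cases}u_{cd}&\text{if }\ell(cd)=\ell(c)+\ell(d),\\ 0&\text{otherwise.}\end{cases}$$
For $s\in S$ and $a\in A$ put $h_s(a):=1+au_s$.
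Let $\iota$ be the $A$-linear anti-automorphism $u_w\mapsto(-1)^{\ell(w)}u_{w^{-1}}$.
\end{defn}

Since $u_s^2=0$, we have $h_s(a)^{-1}=h_s(-a)=\iota(h_s(a))$.

Let $V$ be the standard geometric representation of $W$, with simple roots $\alpha_s$.
Let $R$ be the symmetric algebra of $V$, graded by $\deg\alpha_s=1$.
We write $R_+$ for its ideal of elements without constant term and $Q$ for its field
of fractions. The twisted group algebra $Q\rtimes W$ acts on $Q$ and contains the
divided differences
$$\partial_s:=\alpha_s^{-1}(s-1)\qquad(s\in S).$$
It is classical that $\partial_s^2=0$ and that the $\partial_s$ satisfy the braid
relations of $W$; see \cite[Ch.~IV]{Hi}, \cite[\S4]{KK} and \cite{Dy}.
So $\partial_w$ is well defined by any reduced word of $w$, and
$\partial_w\partial_s$ equals $\partial_{ws}$ if $ws>w$ and $0$ otherwise.
The element $\partial_w$ is a nonzero multiple of $w$ plus a combination of shorter
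elements. Hence the $\partial_w$ form a left $Q$-basis of $Q\rtimes W$.

\begin{defn}
Define functions $\xi^w:W\to Q$ and elements $Y(v)\in\NC(Q)$ by
$$v=\sum_{w\in W}\xi^w(v)\,\partial_w,\qquad Y(v):=\sum_{w\in W}\xi^w(v)\,u_w.$$
\end{defn}

\section{Basic Properties}

The results of this section are known \cite{AJS,Bi,Dy,KK}. We include proofs because we
use them for all Coxeter groups.

\begin{lem}(Yang--Baxter factorization)\label{yb}
Let $v=s_1s_2\cdots s_l$ be any word, reduced or not, and put
$\beta_j=s_1\cdots s_{j-1}(\alpha_{s_j})$. Then
$$Y(v)=h_{s_1}(\beta_1)h_{s_2}(\beta_2)\cdots h_{s_l}(\beta_l).$$
\end{lem}

\begin{proof}
We have $vs=v(1+\alpha_s\partial_s)=v+v(\alpha_s)\,v\partial_s$.
Expanding $v$ in the basis $\partial_w$ gives $Y(vs)=Y(v)\,h_s(v(\alpha_s))$.
The lemma follows by induction from $Y(e)=1$.
\end{proof}

We let $W$ act on $\NC(R)$ through the coefficients.

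\begin{lem}\label{basic} The following hold.

(1) $\xi^w(v)\in R$ is homogeneous of degree $\ell(w)$, and $\xi^e=1$.

(2) $\xi^w(v)=0$ unless $w\le v$, and $\xi^w(w)\ne0$.

(3) $Y(yp)=Y(y)\;y(Y(p))$ for all $y,p\in W$.

(4) $Y(v)^{-1}=\iota(Y(v))$.
\end{lem}

\begin{proof}
For (1) and (2), expand the product in Lemma \ref{yb} for a reduced word of $v$
and use the subword property of the Bruhat order. For (3), concatenate a word
for $y$ and a word for $p$. For (4), invert the product factor by factor.
\end{proof}

By (2) the functions $\xi^w$ are linearly independent over $R$. Put
$$\Lambda:=\bigoplus_{w\in W}R\,\xi^w .$$
A function with values in $R$ is called homogeneous of degree $d$ if all its values are.

\begin{lem}\label{ring}
$\Lambda$ is closed under pointwise multiplication.
\end{lem}

\begin{proof}
Extend each function $f:W\to Q$ to a left $Q$-linear map on $Q\rtimes W$, and put
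$$(D_sf)(v):=f(v\partial_s)=\frac{f(vs)-f(v)}{v(\alpha_s)}.$$
Then $D_s\xi^w$ is $\xi^{ws}$ if $ws<w$ and is $0$ otherwise.
Let $\tilde\alpha_s$ be the function $v\mapsto v(\alpha_s)$.
Applying $v=\sum\xi^w(v)\partial_w$ to $\alpha_s$ gives
$\tilde\alpha_s=\alpha_s+\sum_{t\in S}\partial_t(\alpha_s)\xi^t\in\Lambda$.
We also have
$$D_s(ff')=(D_sf)f'+f(D_sf')+\tilde\alpha_s(D_sf)(D_sf').$$
Therefore the $R$-algebra generated by the $\xi^w$ is stable under every $D_s$.

Let $f$ be a homogeneous element of degree $d$ of this algebra. For a reduced
word $w=s_1\cdots s_l$ we have $f(\partial_w)=(D_{s_1}\cdots D_{s_l}f)(e)$.
This lies in $R$ and is homogeneous of degree $d-l$, so it vanishes for $l>d$.
Hence $f=\sum_wf(\partial_w)\xi^w$ is a finite sum and lies in $\Lambda$.
\end{proof}

\section{The double generating function}

We now work with functions of two variables $(x,y)\in W\times W$.
Let $\Lambda_x$ and $\Lambda_y$ be the copies of $\Lambda$ formed by the functions
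of $x$ alone and of $y$ alone.

\begin{defn}
Define functions $a_w$, $b_w$, $g_w$ on $W\times W$ by
$$\sum_wa_wu_w=Y(x),\qquad \sum_wb_wu_w=Y(y)^{-1},\qquad \sum_wg_wu_w=Y(y)^{-1}Y(x).$$
Let $\A$ be the $R$-span of the products $a_ub_v$ with $u,v\in W$.
\end{defn}

Thus $a_w=\xi^w(x)$, and $b_w=(-1)^{\ell(w)}\xi^{w^{-1}}(y)$ by Lemma \ref{basic} (4).
By Lemma \ref{basic} (2) and Lemma \ref{ring}, $\A$ is a graded $R$-algebra with
$R$-basis $\{a_ub_v\}$, and
$$\A=\bigoplus_{u\in W}\Lambda_y\,a_u=\bigoplus_{v\in W}\Lambda_x\,b_v .$$
The definition of $g_w$ is the Cauchy formula
\begin{equation}\label{cauchy}
g_w=\sum_{w=c\cdot d}b_c\,a_d .
\end{equation}
In particular $g_w\in\A$ is homogeneous of degree $\ell(w)$.

\begin{prop}(Vanishing property)\label{van}
We have $g_w(x,y)=0$ unless $w\le y^{-1}x$, and $g_w(x,y)\neq0$ if $w=y^{-1}x$.
\end{prop}

\begin{proof}
Lemma \ref{basic} (3) gives $Y(y)^{-1}Y(x)=y(Y(y^{-1}x))$.
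So $g_w(x,y)=y(\xi^w(y^{-1}x))$, and Lemma \ref{basic} (2) applies.
\end{proof}

\begin{prop}\label{span} The following hold.

(1) If $I$ is a left down-set, then $\{g_w\}_{w\in I}$ is a $\Lambda_y$-basis of
$\bigoplus_{u\in I}\Lambda_y\,a_u$.

(2) If $J$ is a right down-set, then $\{g_w\}_{w\in J}$ is a $\Lambda_x$-basis of
$\bigoplus_{v\in J}\Lambda_x\,b_v$.
\end{prop}

\begin{proof}
By \eqref{cauchy}, $g_w$ equals $a_w$ plus a $\Lambda_y$-combination of the $a_d$
with $d$ a proper suffix of $w$. It also equals $b_w$ plus a $\Lambda_x$-combination
of the $b_c$ with $c$ a proper prefix of $w$. Both changes of basis are
unitriangular with respect to length.
\end{proof}

Taking $I=J=W$, we see that $\{g_w\}_{w\in W}$ is a basis of $\A$ over $\Lambda_x$ and
also over $\Lambda_y$. The two expansions of an element are different in general,
but they define the same filtration.

\begin{prop}\label{filt}
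If $U\subset W$ is the complement of a Bruhat down-set, then
$$\bigoplus_{w\in U}\Lambda_x\,g_w=\bigoplus_{w\in U}\Lambda_y\,g_w .$$
\end{prop}

\begin{proof}
We show that each side is the set $\A_U$ of all $f\in\A$ which vanish at every
$(x,y)$ with $y^{-1}x\notin U$. Both sides are contained in $\A_U$ by Proposition \ref{van}.

Conversely, let $f=\sum_wc_w(x)g_w\in\A_U$ with $c_w\in\Lambda$.
Suppose that $c_w\ne0$ for some $w\notin U$, and choose such a $w$ of minimal length.
Every $w'<w$ lies outside $U$, so $c_{w'}=0$. By Proposition \ref{van}, for all $x\in W$,
$$0=f(x,xw^{-1})=c_w(x)\,g_w(x,xw^{-1}),\qquad g_w(x,xw^{-1})\neq0 .$$
Hence $c_w=0$, a contradiction. For an expansion $f=\sum_wc_w(y)g_w$ the argument is
the same, with evaluation at the points $(yw,y)$.
\end{proof}

We use a bar for reduction modulo $R_+$. The graded algebra
$\bar\Lambda=\Lambda/R_+\Lambda$ has Hilbert series $W(q)$, and $\bar\A=\A/R_+\A$ has
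the real basis $\{\bar a_u\bar b_v\}$. The decompositions above are direct sums of
graded $R$-modules, so they survive the reduction:
\begin{equation}\label{two}
\bar\A=\bigoplus_{w\in W}\bar\Lambda_x\,\bar g_w=\bigoplus_{w\in W}\bar\Lambda_y\,\bar g_w .
\end{equation}
In either sum the summand indexed by $w$ has Hilbert series $q^{\ell(w)}W(q)$.

\section{Main results}

\subsection{Left and right down-sets}

\begin{thm}\label{thm1}
Let $W$ be a Coxeter group of finite rank, $I\subset W$ a left down-set and
$J\subset W$ a right down-set. Then
$$I(q)\,J(q)\ \ll\ (I\cap J)(q)\,W(q).$$
\end{thm}

\begin{proof}
Let $T\subset\bar\A$ be the real span of the $\bar a_u\bar b_v$ with $u\in I$ and $v\in J$.
Its Hilbert series is $I(q)J(q)$. By Proposition \ref{span},
\begin{equation}\label{incl}
T\subset\bigoplus_{w\in I}\bar\Lambda_y\,\bar g_w
\qquad\text{and}\qquad
T\subset\bigoplus_{w\in J}\bar\Lambda_x\,\bar g_w .
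\end{equation}
List the elements of $W$ as $w_1,w_2,\ldots$ in weakly increasing order of length.
Every initial segment of this list is a Bruhat down-set. By Proposition \ref{filt} we may put
$$F_i:=\bigoplus_{j\ge i}\bar\Lambda_x\,\bar g_{w_j}=\bigoplus_{j\ge i}\bar\Lambda_y\,\bar g_{w_j}.$$
These graded subspaces decrease from $F_1=\bar\A$, and in each degree they are zero
for large $i$. The quotient $F_i/F_{i+1}$ has Hilbert series $q^{\ell(w_i)}W(q)$.

Let $f\in T\cap F_i$. By the first inclusion in \eqref{incl}, the expansion of $f$
over $\bar\Lambda_y$ in \eqref{two} involves only those $w_j$ with $j\ge i$ and $w_j\in I$.
So $f\in F_{i+1}$ if $w_i\notin I$. By the second inclusion and the expansion over
$\bar\Lambda_x$, we have $f\in F_{i+1}$ if $w_i\notin J$.

Thus $(T\cap F_i)/(T\cap F_{i+1})$ is zero unless $w_i\in I\cap J$.
In any case it embeds in $F_i/F_{i+1}$. Adding the Hilbert series over all $i$, we get
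$$I(q)J(q)\ \ll\sum_{w\in I\cap J}q^{\ell(w)}\,W(q).\qedhere$$
\end{proof}

If $q>0$ and $W(q)<\infty$, the Mallows measure on $W$ is
$\P_q(w):=q^{\ell(w)}/W(q)$. For finite $W$ and $q=1$ it is the uniform measure.

\begin{cor}\label{fun}
Let $f$ be left increasing and $f'$ right increasing. Then for every $d\ge0$,
$$\sum_{\ell(u)+\ell(v)=d}\bigl(f(u)-f(v)\bigr)\bigl(f'(u)-f'(v)\bigr)\ \ge\ 0 .$$
If $f$ and $f'$ are bounded, then $\Cov(f,f')\ge0$ under every Mallows measure.
\end{cor}

\begin{proof}
The sets $I_t=\{f\le t\}$ are left down-sets, the sets $J_t=\{f'\le t\}$ are right
down-sets, and
$$f(v)-f(u)=\int_{\R}\bigl(1_{I_t}(u)-1_{I_t}(v)\bigr)\,dt ,$$
with the same formula for $f'$ and $J_t$. So it is enough to prove the inequality for
the indicator functions of a left down-set $I$ and a right down-set $J$.
For these the sum is twice the coefficient of $q^d$ in $(I\cap J)(q)W(q)-I(q)J(q)$.
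The covariance is obtained by multiplying by $q^d/(2W(q)^2)$ and summing over $d$.
\end{proof}

\begin{exam} Equality occurs in Theorem \ref{thm1}, and the two sides must be different.

(1) Let $K\subset S$, let $J=W_K$ be the parabolic subgroup, and let $I=W^K$ be
the set of minimal representatives of $W/W_K$. Then $I\cap J=\{e\}$ and $I(q)J(q)=W(q)$.

(2) In the infinite dihedral group $\langle s,t\rangle$, take $I=\{e,s,ts,sts,\ldots\}$ and
$J=\{e,t,ts,tst,\ldots\}$. Then $(I\cap J)(q)=1/(1-q^2)$, and both sides equal $1/(1-q)^2$.

(3) In $S_3$ the sets $\{e,s_1,s_2s_1\}$ and $\{e,s_2,s_1s_2\}$ are both left down-sets.
For them \eqref{main} fails at $q=1$, since $3\cdot3>1\cdot6$.
\end{exam}

\subsection{Bruhat down-sets}

Theorem \ref{thm1} applies to any two Bruhat down-sets. In this case the factor $W(q)$
can be made smaller. Put $IJ^{-1}:=\{uv^{-1}\mid u\in I,\ v\in J\}$.

\begin{thm}\label{thm2}
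For Bruhat down-sets $I,J$ of a Coxeter group of finite rank,
$$I(q)\,J(q)\ \ll\ (I\cap J)(q)\;(IJ^{-1})(q).$$
\end{thm}

\begin{proof}
By the subword property, $L:=IJ^{-1}$ is a Bruhat down-set. Put
$$Z:=\{(x,xp^{-1})\mid x\in I,\ p\in J\}\subset W\times W,$$
and let $M$ be the graded $R$-module of restrictions to $Z$ of elements of $\A$.
On $Z$ we have $x\in I$, $y^{-1}x\in J$ and $y\in L$. By Lemma \ref{basic} (2) and
Proposition \ref{van}, the following functions vanish on $Z$:
$$a_u\ \ (u\notin I),\qquad g_w\ \ (w\notin J),\qquad \xi^z(y)\ \ (z\notin L).$$

Since $\A=\bigoplus_w\Lambda_xg_w$, the module $M$ is generated by the $a_ug_w$ with
$u\in I$ and $w\in J$. The value of $a_ug_w$ at $(x,xp^{-1})$ is zero unless $u\le x$
and $w\le p$, and it is nonzero if $(u,w)=(x,p)$. So these generators are
linearly independent, and $M/R_+M$ has Hilbert series $I(q)J(q)$.

On the other hand $\A=\bigoplus_u\Lambda_ya_u$. So $M$ is the restriction of
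$\bigoplus_{u\in I}\Lambda_ya_u$, which equals $\bigoplus_{w\in I}\Lambda_yg_w$ by
Proposition \ref{span} (1). Hence $M$ is also generated by the homogeneous elements
$\xi^z(y)g_w$ with $z\in L$ and $w\in I\cap J$. Their classes span $M/R_+M$,
and the theorem follows by counting them in each degree.
\end{proof}

At $q=1$ this has the shape of the formula $|H||H'|=|H\cap H'||HH'|$ for finite subgroups.

\begin{exam}
In $S_3$ take $I=[e,s_1s_2]$ and $J=[e,s_2s_1]$. Then $I\cap J=\{e,s_1,s_2\}$ and
$IJ^{-1}=S_3$. The theorem reads
$$1+4q+6q^2+4q^3+q^4\ \ll\ 1+4q+6q^2+5q^3+2q^4 .$$
\end{exam}

\section{Betti numbers of Schubert varieties}

Let $G$ be a complex semisimple or Kac--Moody group with Borel subgroup $B$ and Weyl
group $W$. For a union $X$ of Schubert varieties $X_w=\overline{BwB/B}$, put
$P_X(q):=\sum_i\dim H_{2i}(X;\R)\,q^i$. The Bruhat cells pave $X$, so $P_X(q)=I(q)$,
where $I$ is the Bruhat down-set indexing the cells of $X$; see \cite{Ku}.
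Let $u*v$ be the Demazure product, which is characterized by $[e,u][e,v]=[e,u*v]$.
Theorem \ref{thm2} gives the following.

\begin{cor}
For all $u,v\in W$,
$$P_{X_u}(q)\,P_{X_v}(q)\ \ll\ P_{X_u\cap X_v}(q)\,P_{X_{u*v^{-1}}}(q)
\ \ll\ P_{X_u\cap X_v}(q)\,P_{G/B}(q).$$
\end{cor}

\begin{rem}
In this setting $\Lambda$ is the torus equivariant cohomology of $G/B$ \cite{KK},
and $\bar\A$ is the cohomology of $G/B\times G/B$. The functions $g_w$ play the role
of double Schubert polynomials, and Proposition \ref{filt} describes the filtration
by the relative position of two flags. The proofs above do not use this interpretation.
\end{rem}

Schubert varieties in a partial flag variety are indexed by $W^K$ for some $K\subset S$.

\begin{cor}\label{par}
Let $I,J$ be down-sets of the Bruhat order on $W^K$. Then
$$I(q)\,J(q)\,W_K(q)\ \ll\ (I\cap J)(q)\,W^K(q)\,W_K(q).$$
In particular $I(q)J(q)\le(I\cap J)(q)W^K(q)$ for every $q>0$ with $W(q)<\infty$.
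\end{cor}

\begin{proof}
A suffix of an element of $W^K$ lies in $W^K$, so $I$ is a left down-set of $W$.
The projection $W\to W^K$ preserves the Bruhat order, so $JW_K$ is a Bruhat down-set of $W$.
We have $(JW_K)(q)=J(q)W_K(q)$ and $I\cap JW_K=I\cap J$. Now apply Theorem \ref{thm1}.
\end{proof}

\begin{rem}\label{rempar}
When $W^K$ is a finite distributive lattice, as it is for Grassmannians, \cite{Bj} gives
the coefficientwise inequality without the factor $W_K(q)$. Our method does not recover
this, and we do not know whether the factor can be cancelled for general $K$.
\end{rem}

\section{Random permutations}

Let $W=S_n$. Right multiplication by $s_i$ exchanges the entries in positions $i$ and
$i+1$, and left multiplication exchanges the values $i$ and $i+1$.
Let $\lambda(w)$ be the Robinson--Schensted shape of $w$. Let ${\rm is}(w)$ and
${\rm ds}(w)$ be the lengths of the longest increasing and decreasing subsequences.

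\begin{cor}\label{rsk}
Under every Mallows measure on $S_n$, any two functions of $\lambda(w)$ which are
increasing for the dominance order have nonnegative covariance. In particular,
for all $a$ and $b$,
$$\P_q({\rm is}\le a,\ {\rm ds}\le b)\ \le\ \P_q({\rm is}\le a)\;\P_q({\rm ds}\le b).$$
\end{cor}

\begin{proof}
If $ws_i>w$, every increasing subsequence of $ws_i$ is also one of $w$.
By Greene's theorem \cite{Gr}, $\lambda_1(w)+\cdots+\lambda_k(w)$ is the largest size of a union
of $k$ increasing subsequences. Hence $\lambda(w)$ dominates $\lambda(ws_i)$.
Since $\lambda(w^{-1})=\lambda(w)$, the same holds on the left. So Corollary \ref{fun}
applies to the negatives of the two functions. Finally, ${\rm is}(w)=\lambda_1(w)$ is
increasing for the dominance order and ${\rm ds}(w)=\lambda'_1(w)$ is decreasing.
\end{proof}

\begin{rem}
The shape is not monotone for the Bruhat order: we have $2143<2341$, while
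${\rm is}$ goes up from $2$ to $3$. So Corollary \ref{rsk} is not covered by \cite{JLL}.
For $q=1$ it is a statement about the Plancherel measure, whose monotonicity
properties in the dominance order were studied by A.~Bufetov and V.~Gorin \cite{BG}.
\end{rem}

A partial order $P$ on $\{1,\ldots,n\}$ is natural if $i<_Pj$ implies $i<j$.
Let ${\cal L}(P)\subset S_n$ be the set of its linear extensions, written in one-line notation.

\begin{cor}
For natural partial orders $P$ and $P'$ on $\{1,\ldots,n\}$,
$$\#\{w\in{\cal L}(P)\mid w^{-1}\in{\cal L}(P')\}\ \ge\ \frac{|{\cal L}(P)|\;|{\cal L}(P')|}{n!}.$$
\end{cor}

\begin{proof}
If $w\in{\cal L}(P)$ and $w(i)>w(i+1)$, these two entries are incomparable in $P$, so
$ws_i\in{\cal L}(P)$. Thus ${\cal L}(P)$ is a right down-set, and ${\cal L}(P')^{-1}$ is a left
down-set. Apply Theorem \ref{thm1} at $q=1$.
\end{proof}

\section{Lipschitz functions}

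In this section $W$ is finite, with degrees $d_1,\ldots,d_r$, and $\E$ and $\P$ refer to the
uniform measure. We call $f:W\to\R$ Lipschitz if $|f(sw)-f(w)|\le1$ for all $s\in S$ and $w\in W$.
For $S_n$ the corresponding metric is the Kendall distance.

The largest variance of a Lipschitz function on a graph is the spread constant of
N.~Alon, R.~Boppana and J.~Spencer \cite{ABS}. The smallest $\sigma^2$ such that
$\E e^{t(f-\E f)}\le e^{\sigma^2t^2/2}$ for all real $t$ and all Lipschitz $f$ is the
subgaussian constant of S.~Bobkov, C.~Houdr\'e and P.~Tetali \cite{BHT}.
We determine both. The first step of the proof is the standard two-point
symmetrization; compare the method of stabilization in \cite{Hp}.

\begin{thm}\label{thm3}
For every Lipschitz function $f$ on a finite Coxeter group and every convex
function $\varphi:\R\to\R$,
$$\E\,\varphi(f-\E f)\ \le\ \E\,\varphi(\ell-\E\ell).$$
\end{thm}

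\begin{proof}
For a reflection $t$ put
$$f^t(w):=\begin{cases}\min(f(w),f(wt))&\text{if }\ell(w)<\ell(wt),\\
\max(f(w),f(wt))&\text{otherwise.}\end{cases}$$
This is a rearrangement of $f$, and we claim that it is Lipschitz.
If $sw=wt$, then $f^t$ and $f$ take the same two values on $\{w,sw\}$.
If $sw\ne wt$, then $w$ and $sw$ fall under the same case of the definition, because their
sets of right inversions differ only in $w^{-1}sw$. The claim then follows from
$|f(sw)-f(w)|\le1$ and $|f(swt)-f(wt)|\le1$.

If $f^t\ne f$, then $\sum_w\ell(w)f^t(w)>\sum_w\ell(w)f(w)$.
Replace $f$ by a Lipschitz rearrangement which maximizes this sum.
Then $f^t=f$ for all $t$, so $f$ is increasing for the Bruhat order.

Let $\varphi'$ be the right derivative of $\varphi$. The function $\varphi'(f-\E f)$ is increasing
for the Bruhat order, hence right increasing. The function $k:=\ell-f$ is left increasing,
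because $f$ is Lipschitz. By convexity,
$$\varphi(\ell-\E\ell)\ \ge\ \varphi(f-\E f)+\varphi'(f-\E f)\,(k-\E k).$$
The last term has nonnegative expectation by Corollary \ref{fun}.
\end{proof}

\begin{cor}
The spread constant and the subgaussian constant of $W$ are both equal to
$$\sigma^2=\frac1{12}\sum_{i=1}^r(d_i^2-1).$$
For $S_n$ this is $n(n-1)(2n+5)/72$. Every Lipschitz function satisfies
$\P(f-\E f\ge a)\le e^{-a^2/2\sigma^2}$ for all $a\ge0$.
\end{cor}

\begin{proof}
We have $W(q)=\prod_i(1+q+\cdots+q^{d_i-1})$, see \cite[Ch.~7]{BB}. So $\ell$ is distributed as a
sum of independent uniform variables on the sets $\{0,\ldots,d_i-1\}$. Its variance is $\sigma^2$, and
$$\E e^{t(\ell-\E\ell)}=\prod_{i=1}^r\frac{\sinh(d_it/2)}{d_i\sinh(t/2)}.$$
The function $\log(\sinh x/x)-x^2/6$ is even, and it decreases for $x>0$ since $\coth x-1/x\le x/3$.
Comparing its values at $d_it/2$ and $t/2$ shows that the product is at most
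$e^{\sigma^2t^2/2}$. By Theorem \ref{thm3} both constants are at most $\sigma^2$.
The function $\ell$ shows that neither is smaller. The tail bound follows from
Markov's inequality.
\end{proof}

\begin{rem}
Theorem \ref{thm3} cannot be sharpened to the statement that balls have the smallest
neighbourhoods, as they do in the cube. In $S_4$ the ball of radius one and the
square $\{e,s_1,s_3,s_1s_3\}$ both have $4$ elements. Their closed neighbourhoods have
$9$ and $8$ elements respectively.
\end{rem}

\end{document}
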